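# Sharp Convergence Rates of Initialization-free Distributed Resource Allocation Algorithms with General Feasibility Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how fast the two projected algorithms of Yi, Hong and Liu solve distributed resource allocation with local feasibility constraints. Those authors proved asymptotic convergence, and obtained a rate only in the absence of local constraints. Here the local sets are arbitrary closed convex sets, and the algorithms are left unchanged. The optimality residual, the resource mismatch, the objective error and the squared allocation error are all shown to be $o(1/t)$, and one three-dimensional example shows that none of these exponents can be improved. Exponential stability is then proved to be equivalent to quadratic growth of the dual gap, with an explicit exponent that is tight up to a factor of 40. This growth holds for almost every total resource, whatever the local sets are. It holds for every strictly feasible total resource when the sets are given by smooth convex inequalities. Finally, the results are applied to economic dispatch and extended to the constant-step Euler scheme.

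## 1. Introduction

In distributed resource allocation, a network of agents divides a fixed resource so as to minimize the sum of their private costs. Each share must lie in a private set, called its Local Feasibility Constraint (LFC). Economic dispatch in power grids is the standard example. Since loads and capacities keep changing, one wants an algorithm that is time-invariant, needs no coordinated start, and has a known speed.

Yi, Hong and Liu (2016), abbreviated YHL below, gave two such algorithms. Their main result, Theorem 3.4, is the asymptotic convergence of the first one for costs with positive definite Hessians. Their Theorem 4.3 gives convergence of the second one for strongly convex costs, with an exponential rate if there are no LFCs. They listed rates under general LFCs as an open problem.

Later algorithms allow nonsmooth costs (Nian et al., 2022) or merely convex costs (Li and Su, 2022), but the guarantees in these papers remain asymptotic when LFCs are present. For general LFCs and convex costs, Nedić et al. (2018) obtained $o(1/k)$ for the *squared* optimality residual, and their geometric rate again excludes LFCs. Kim and Ahn (2026) obtained an $O(1/k)$ dual rate for strongly convex costs over time-varying digraphs.

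For general primal-dual methods, exponential convergence is known to follow from error bounds (Drusvyatskiy and Lewis, 2018; Liang et al., 2019). The difficulty is to verify such bounds. Ozaslan et al. (2024) treat polyhedral and group-lasso terms, and Ding et al. (2026) treat conic programs under strict complementarity. Without error bounds, fast non-ergodic rates have been obtained by changing the method, through preconditioning or time-varying parameters (Apidopoulos et al., 2025; Tran-Dinh and Zhu, 2020).

The purpose of this paper is to settle the rate problem for both YHL algorithms. To the best of our knowledge, the following results are new.

- With arbitrary closed convex LFCs, the optimality residual is $o(1/t)$, so its square is $o(1/t^2)$. The resource mismatch, the objective error and the squared allocation error are also $o(1/t)$. All four exponents are optimal (Theorems 3.4 and 3.5).
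- Exponential stability holds if and only if the dual gap grows quadratically. The exponent is explicit and tight up to an absolute constant (Theorem 4.1 and Example 4.3).
- With arbitrary closed convex LFCs, every trajectory converges exponentially for almost every total resource. For LFCs given by smooth convex inequalities there is no exceptional set, and neither strict complementarity nor independence of the active gradients is needed (Theorem 4.2).
- The $o(1/t)$ and exponential rates carry over to the last iterate of the constant-step Euler scheme (Theorem 5.2).

The proofs rest on an energy that is comparable to the centralized dual gap plus the squared residual. Several ingredients have earlier sources. The residual term comes from the gap function of Fukushima (1992), as in YHL. Combining a saddle function with the squared velocity goes back to Brayton and Moser (1964), and Niederländer (2024) uses the derivative of the Lagrangian along the smooth centralized flow. Davis and Yin (2017) passed from an $o(1/k)$ gap to an $o(1/k^2)$ squared residual for Douglas–Rachford splitting.

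Section 2 states the problem and the algorithms. Section 3 treats general LFCs, and Section 4 treats exponential convergence. Section 5 covers economic dispatch and discretization, and Section 6 concludes.

*Notations:* $\|\cdot\|$ is the Euclidean norm, $col(\cdot)$ stacks vectors, and $e_j$ is the $j$th unit vector. The letter $C$ denotes a constant that may change from line to line. The inequality $\dot A\le\beta$ means $A(t_2)-A(t_1)\le\int_{t_1}^{t_2}\beta\,dt$ for all $t_1\le t_2$. This allows downward jumps of $A$ and suffices for Gronwall's inequality.

## 2. Preliminaries and problem formulation

### 2.1. Convex analysis and projection

For a closed convex set $\Omega$, let $P_\Omega$ be the projection, and let $T_\Omega(x)$ and $N_\Omega(x)$ be the tangent and normal cones. Then
$$\langle x-P_\Omega(x),\,y-P_\Omega(x)\rangle\le0\qquad\forall y\in\Omega. \tag{1}$$
The function $\frac12\mathrm{dist}(x,\Omega)^2$ has gradient $x-P_\Omega(x)$. Every vector is the orthogonal sum of its projections onto a closed convex cone and onto the polar cone (Moreau's decomposition). Three further published results are needed.

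**Lemma 2.1.**

(i) (Brezis, 1973, Theorem 3.1.) Let $\mathcal A$ be maximal monotone and $S(0)\in\mathrm{dom}\,\mathcal A$. Then $\dot S\in-\mathcal A(S)$ has a unique solution on $[0,\infty)$. It is Lipschitz and stays in $\mathrm{dom}\,\mathcal A$. At every $t$ its right derivative is the least-norm element of $-\mathcal A(S(t))$.

(ii) (Hoffman, 1952.) If polyhedra $\mathcal P_1,\dots,\mathcal P_n$ have a common point, then $\mathrm{dist}(\cdot,\bigcap_i\mathcal P_i)\le C\sum_i\mathrm{dist}(\cdot,\mathcal P_i)$.

(iii) (Alexandrov, 1939.) A finite convex function on an open convex subset of $\mathbf R^m$ has a second-order Taylor expansion at almost every point.

### 2.2. Graph theory

Consider a connected undirected graph on $n\ge2$ agents, with Laplacian eigenvalues $0<s_2\le\dots\le s_n$. Let $L$ be the Kronecker product of its Laplacian with $I_m$. Put $J=\frac1n\mathbf 1_n\mathbf 1_n^T\otimes I_m$, $Y_\perp=(I-J)Y$ and $s=\min\{1,s_2\}$. Then $LJ=JL=0$, and
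$$\langle Y,LY\rangle\ge s\|Y_\perp\|^2,\qquad\|LY\|\ge s\|Y_\perp\|. \tag{2}$$

### 2.3. Problem formulation

Agent $i$ holds a cost $f_i$, a closed convex set $\Omega_i\subset\mathbf R^m$ and a resource $d_i$. Write $X=col(x_1,\dots,x_n)$, $D=col(d_1,\dots,d_n)$, $\Omega=\Omega_1\times\dots\times\Omega_n$ and $d=\sum_id_i$. The problem is
$$\min_{X\in\Omega}\ f(X)=\sum_if_i(x_i)\qquad\text{subject to}\qquad r:=d-\sum_ix_i=0. \tag{3}$$

**Assumption 1.** Each $f_i$ has a locally Lipschitz gradient and is strongly convex on every ball.

**Assumption 2.** Problem (3) has a solution $X^*$, and $\sum_i\tilde x_i=d$ for some $\tilde x_i\in int(\Omega_i)$.

**Assumption 3.** The communication graph is undirected and connected.

These are the assumptions of YHL, except that their positive definite Hessians, which we read as continuous, are replaced by the weaker Assumption 1. The next assumption is used to state explicit constants and to treat the Euler scheme.

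**Assumption 4.** Each $f_i$ is $\mu$-strongly convex on $\mathbf R^m$, with $0<\mu\le1$.

Let $f^*=f(X^*)$. Define the Lagrangian and the dual gap by
$$\mathcal L(X,\lambda)=f(X)+\langle\lambda,r\rangle,\qquad g(\lambda)=f^*-\inf_{Y\in\Omega}\mathcal L(Y,\lambda)\ge0 .$$
By Slater's condition, the multiplier set
$$\mathcal D^*=\{\lambda:g(\lambda)=0\}=\bigcap_i\mathcal P_i,\qquad\mathcal P_i=\nabla f_i(x_i^*)+N_{\Omega_i}(x_i^*), \tag{4}$$
is nonempty and compact. Put $\delta(\lambda)=\mathrm{dist}(\lambda,\mathcal D^*)$.

Under Assumption 4, $\mathcal L(\cdot,\lambda)$ has a unique minimizer $X(\lambda)$ on $\Omega$, and
$$\frac\mu2\|X(\lambda)-X^*\|^2\le g(\lambda)\le\frac n{2\mu}\delta(\lambda)^2. \tag{5}$$
The left inequality holds because $\mathcal L(X^*,\lambda)=f^*$. For the right one, compare $\lambda$ with its nearest multiplier to get $\mathcal L(Y,\lambda)\ge f^*+\frac\mu2\|Y-X^*\|^2-\sqrt n\,\delta(\lambda)\|Y-X^*\|$ for $Y\in\Omega$.

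The algorithms have state $S=col(X,\Lambda,Z)$, where $\Lambda=col(\lambda_1,\dots,\lambda_n)$, and they start from any point with $X(0)\in\Omega$. With $p=\Lambda-\nabla f(X)$, they read
$$\dot X=u,\qquad\dot\Lambda=v:=D-X-L\Lambda-LZ,\qquad\dot Z=w:=L\Lambda, \tag{6}$$
where

- **Algorithm A (projected):** $u=P_\Omega(X+p)-X=P_{\Omega-X}(p)$;
- **Algorithm B (differentiated projected):** $u=P_{T_\Omega(X)}(p)$.

Both have the equilibrium set
$$\mathcal S^*=\{col(X^*,\mathbf 1_n\otimes\lambda^*,Z^*):\ \lambda^*\in\mathcal D^*,\ LZ^*=D-X^*\}.$$
Below, $\dot S=col(u,v,w)$ is the optimality residual, and $\bar\lambda=\frac1n\sum_i\lambda_i$. Note that $\dot{\bar\lambda}=r/n$.

## 3. Convergence rate with general LFCs

The two algorithms are analyzed together. For $X\in\Omega$, define
$$\sigma=\langle p-u,u\rangle,\qquad K=\sigma+\tfrac12\left(\|u\|^2+\|v\|^2+\|w\|^2\right).$$
In both cases $u$ is the projection of $p$ onto a set containing $\Omega-X$. Hence (1) gives
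$$\langle p-u,Y-X\rangle\le\sigma\qquad\forall Y\in\Omega. \tag{7}$$
Taking $Y=X$ shows that $\sigma\ge0$, and $\sigma=0$ for Algorithm B. Moreover,
$$\|\dot S\|\le\sqrt{2K},\qquad\|r\|=\sqrt n\,\|Jv\|\le\sqrt{2nK}. \tag{8}$$

**Lemma 3.1.** Under Assumptions 1–3, each algorithm has a unique solution on $[0,\infty)$. It satisfies $X(t)\in\Omega$ and
$$\dot K\le-\mu\|u\|^2-\sigma-\langle v,Lv\rangle, \tag{9}$$
where $\mu$ is taken to be $0$ if Assumption 4 is not imposed. For every $S^*\in\mathcal S^*$, the function $K+\frac12\|S-S^*\|^2$ is nonincreasing.

**Proof.** Along either algorithm, almost everywhere,
$$\dot v=-u-Lv-Lw,\qquad\dot w=Lv. \tag{10}$$

*Algorithm A.* The vector field is locally Lipschitz. The formula
$$X(t)=e^{-t}X(0)+\int_0^te^{\tau-t}P_\Omega(X+p)\,d\tau$$
shows that $X(t)\in\Omega$. Put
$$G=\sigma+\tfrac12\|u\|^2=\tfrac12\|p\|^2-\tfrac12\mathrm{dist}(X+p,\Omega)^2 .$$
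As a function of $(X,p)$, it has partial gradients $u-p$ and $u$. Therefore, almost everywhere,
$$\dot G=-\sigma+\left\langle u,\,v-\tfrac d{dt}\nabla f(X)\right\rangle\le-\sigma+\langle u,v\rangle-\mu\|u\|^2 .$$
By (10), $\frac12(\|v\|^2+\|w\|^2)$ has derivative $-\langle u,v\rangle-\langle v,Lv\rangle$. Adding the two relations gives (9).

*Algorithm B.* Consider the operator
$$\mathcal A(S)=col\left(\nabla f(X)-\Lambda+N_\Omega(X),\,-v,\,-w\right).$$
It is the sum of a continuous monotone map and a normal cone operator, so it is maximal monotone. By Moreau's decomposition, the least-norm element of $-\mathcal A(S)$ is $col(u,v,w)$. Thus Lemma 2.1(i) applies.

For $S_\tau(t)=S(t+\tau)-S(t)$, with components $X_\tau,\Lambda_\tau,Z_\tau$, monotonicity gives
$$\tfrac d{dt}\tfrac12\|S_\tau\|^2\le-\mu\|X_\tau\|^2-\langle\Lambda_\tau,L\Lambda_\tau\rangle .$$
Integrate over $[t_1,t_2]$, divide by $\tau^2$, and let $\tau\downarrow0$. Dominated convergence yields (9).

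Finally, for either algorithm,
$$\tfrac d{dt}\tfrac12\|S-S^*\|^2=\langle p-u,X^*-X\rangle+\langle\Lambda^*-\nabla f(X),X-X^*\rangle-\langle\Lambda,L\Lambda\rangle\le\sigma,$$
by (7), (4) and convexity. Together with (9), this proves the last claim. In particular the solutions are bounded, so those of Algorithm A are also global. $\Box$

The next lemma removes the need for Assumption 4 in asymptotic statements.

**Lemma 3.2.** Under Assumptions 1–3, let $R>0$. Let $\mu\in(0,1]$ be a strong convexity modulus of each $f_i$ on $\{\|x-x_i^*\|\le2R\}$. Then the costs
$$\tilde f_i(x)=f_i(x)+R^{-2}\max\{\|x-x_i^*\|^2-R^2,\,0\}^2$$
satisfy Assumptions 1 and 4 with this $\mu$. They leave unchanged $f^*$, $\mathcal S^*$, the dynamics on $\{\|X-X^*\|\le R\}$, and the values of $g$ near $\mathcal D^*$.

**Proof.** The added term is convex with a locally Lipschitz gradient. Its Hessian is at least $12I$ outside the ball of radius $2R$. Integrating along segments gives $\mu$-strong convexity.

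The added term vanishes on the ball of radius $R$, so the dynamics there and the optimality conditions are unchanged. For $\lambda$ near $\mathcal D^*$, (5) places the modified minimizer $X(\lambda)$ inside that ball. It therefore also minimizes the original Lagrangian. $\Box$

Now put $\theta=1/(\mu s^2)\ge1$ and define the energy
$$E=f^*-\mathcal L(X,\bar\lambda)+B+4\theta K,\qquad B=\langle v,\Lambda_\perp\rangle+\tfrac12\langle\Lambda,L\Lambda\rangle .$$

**Lemma 3.3.** Under Assumptions 1–4, at every state with $X\in\Omega$,
$$g(\bar\lambda)+\theta K\le E\le g(\bar\lambda)+6\theta K, \tag{11}$$
$$E\le g(\lambda)+\langle\lambda-\bar\lambda,r\rangle+6\theta K\qquad\forall\lambda\in\mathbf R^m, \tag{12}$$
$$\|X-X^*\|^2\le8E/\mu,\qquad|f(X)-f^*|\le2E+\|\bar\lambda\|\,\|r\|. \tag{13}$$
Along both algorithms, $\dot E\le-K$.

**Proof.** By (2), $\|\Lambda_\perp\|\le\|w\|/s$. Hence $-\theta K\le B\le2\theta K$.

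For $Y\in\Omega$, strong convexity and (7) give
$$\begin{aligned}\mathcal L(Y,\bar\lambda)-\mathcal L(X,\bar\lambda)&\ge\langle\Lambda_\perp-u,Y-X\rangle-\sigma+\tfrac\mu2\|Y-X\|^2\\&\ge-\sigma-\tfrac1{2\mu}\|\Lambda_\perp-u\|^2\ \ge\ -2\theta K.\end{aligned}$$
Thus $\Delta:=\mathcal L(X,\bar\lambda)-\mathcal L(X(\bar\lambda),\bar\lambda)$ satisfies
$$\tfrac\mu2\|X-X(\bar\lambda)\|^2\le\Delta\le2\theta K. \tag{14}$$
Since $E=g(\bar\lambda)-\Delta+B+4\theta K$, inequality (11) follows.

Inequality (12) follows from
$$f^*-\mathcal L(X,\bar\lambda)=f^*-\mathcal L(X,\lambda)+\langle\lambda-\bar\lambda,r\rangle\le g(\lambda)+\langle\lambda-\bar\lambda,r\rangle .$$
For (13), note that (5) and (14) give $\|X-X^*\|^2\le\frac4\mu(\Delta+g(\bar\lambda))$, and that $f(X)-f^*=\Delta-g(\bar\lambda)-\langle\bar\lambda,r\rangle$. Then apply (11) and (14).

It remains to differentiate. By (6) and (10),
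$$-\tfrac d{dt}\mathcal L(X,\bar\lambda)=\|u\|^2+\sigma-\langle u,\Lambda_\perp\rangle-\|Jv\|^2, \tag{15}$$
$$\dot B=\|v_\perp\|^2-\|w\|^2-\langle u,\Lambda_\perp\rangle. \tag{16}$$
Add (15), (16) and $4\theta$ times (9). Using (2) and $-2\langle u,\Lambda_\perp\rangle\le2s^{-2}\|u\|^2+\frac12\|w\|^2$, we obtain
$$\dot E\le(1-2s^{-2})\|u\|^2+(1-4\theta)\sigma-\|Jv\|^2+(1-4\theta s)\|v_\perp\|^2-\tfrac12\|w\|^2 .$$
Since $s\le1$ and $\theta s\ge1$, the right side is at most $-K$. $\Box$

**Theorem 3.4.** Under Assumptions 1–3, every trajectory of Algorithm A or B converges to an equilibrium, and
$$\|\dot S\|,\quad\Big\|\sum_ix_i-d\Big\|,\quad|f(X)-f^*|,\quad\|X-X^*\|^2\quad\text{are all }o(1/t). \tag{17}$$
If Assumption 4 also holds, put $W_0=4\theta n\,\delta(\bar\lambda(0))^2/\mu+36\theta^2K(0)$. Then for all $t>0$,
$$\|\dot S\|\le\frac{2\sqrt{W_0}}t,\qquad\Big\|\sum_ix_i-d\Big\|\le\frac{2\sqrt{nW_0}}t,\qquad\|X-X^*\|^2\le\frac{8W_0}{\mu t}. \tag{18}$$

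**Proof.** The trajectory is bounded by Lemma 3.1. By Lemma 3.2 we may therefore impose Assumption 4. For $\lambda^*\in\mathcal D^*$, put
$$W=\tfrac n2\|\bar\lambda-\lambda^*\|^2+6\theta E\ge0 .$$
The first term has derivative $\langle\bar\lambda-\lambda^*,r\rangle$, which is at most $6\theta K-E$ by (12). Hence
$$\dot W\le-E,\qquad\dot E\le-K,\qquad\dot K\le0 .$$
For $\tau\le t$, the last two inequalities give $E(\tau)\ge E(t)+(t-\tau)K(t)$. Integrating the first one, we get
$$W(t_0)-W(t)\ge(t-t_0)E(t)+\tfrac12(t-t_0)^2K(t),\qquad0\le t_0\le t. \tag{19}$$

Take $t_0=t/2$. The left side tends to zero because $W$ converges. Thus $E=o(1/t)$ and $K=o(1/t^2)$, and (17) follows from (8) and (13).

Next take $t_0=0$, and let $\lambda^*$ be the multiplier nearest to $\bar\lambda(0)$. By (5) and (11), $W(0)\le W_0$. This gives (18).

Finally, $\|\bar\lambda-\lambda^*\|$ converges for every $\lambda^*\in\mathcal D^*$, and $g(\bar\lambda)\to0$. So any cluster point of $\bar\lambda$ lies in $\mathcal D^*$ and is the limit of $\bar\lambda$. Also $X\to X^*$, $\Lambda_\perp\to0$ and $LZ=D-X-v-w\to D-X^*$, while $JZ$ is constant. Hence $S$ converges to a point of $\mathcal S^*$. $\Box$

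The lower bounds use special initial points. Under Assumption 4, for $\lambda\in\mathbf R^m$ let
$$S_\lambda=col(X(\lambda),\mathbf 1_n\otimes\lambda,Z),\qquad LZ=(D-X(\lambda))_\perp .$$
At this point $p\in N_\Omega(X)$, so $u=w=0$ and $v=J(X^*-X(\lambda))$. By (5),
$$K(S_\lambda)\le g(\lambda)/\mu. \tag{20}$$

**Theorem 3.5.** There are an instance with $n=2$, $m=3$ and quadratic costs, satisfying Assumptions 1–4, and an initial point with the following property. Along either algorithm, none of the four quantities in (17) is $O(t^{-1-\varepsilon})$ for any $\varepsilon>0$.

**Proof.** *The instance.* Let $\psi(a)=\int_0^{|a|}e^{-1/\tau}d\tau$. This function is convex, and
$$0<\psi(a)\le(j-1)!\,|a|^j\qquad\text{for all }a\ne0\text{ and }j=1,2,\dots$$
Let $N_1$ be the closed convex cone generated by the compact convex set $\{(a,b,1):\psi(a)\le b\le1\}$. Let $N_2=\mathbf R_{\ge0}\,e_1$. Take $\Omega_i$ to be the polar cone of $N_i$, and set
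$$d_1=d_2=0,\qquad f_1(x)=\tfrac12\|x-e_3\|^2,\qquad f_2(x)=\tfrac12\|x-e_1\|^2 .$$
Slater's condition holds with $\tilde x_1=-\tilde x_2=\eta e_1-e_3$ for small $\eta>0$. Here $\mu=s=\theta=1$.

At $X=0$, the sets in (4) are $\mathcal P_1=N_1-e_3$ and $\mathcal P_2=N_2-e_1$. They meet only at the origin. Hence $X^*=0$ and $\mathcal D^*=\{0\}$. Moreau's decomposition gives
$$g(\lambda)=\tfrac12\|X(\lambda)\|^2=\tfrac12\mathrm{dist}(\lambda,\mathcal P_1)^2+\tfrac12\mathrm{dist}(\lambda,\mathcal P_2)^2 .$$
In particular, $g(ae_1)\le\psi(a)^2/2$ for $|a|\le1$.

*A slow trajectory.* Start from $S_{a_0e_1}$ with $a_0=10^{-3}$. By (11) and (20), $E(0)\le4a_0^4$. Since $W=\|\bar\lambda\|^2+6E$ is nonincreasing, $\|\bar\lambda(t)\|\le2a_0$ for all $t$.

Let $a(t)$ be the first coordinate of $\bar\lambda(t)$. It is continuously differentiable, it tends to zero, and $|\dot a|\le\sqrt K\le\sqrt E$. Moreover,
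$$\|\bar\lambda-ae_1\|=\mathrm{dist}(\bar\lambda,\mathcal P_2)\le\sqrt{2E}.$$
Inequality (12) with $\lambda=ae_1$ now gives $E\le\frac12\psi(a)^2+\sqrt{8EK}+6K$. Hence $E\le\psi(a)^2+20K$, so $\dot E\le-(E-\psi(a)^2)/20$. By Gronwall's inequality,
$$E(t)\le e^{-(t-t_0)/20}E(t_0)+\frac1{20}\int_{t_0}^te^{-(t-\tau)/20}\psi(a(\tau))^2\,d\tau .$$

Suppose that $a>0$ and $|\dot a|\le a/(80j)$ on $[t_0,t]$. Then $a(\tau)^{2j}\le a(t)^{2j}e^{(t-\tau)/40}$ on that interval, and therefore
$$\dot a(t)^2\le E(t)\le\left(\frac{E(t_0)}{a(t_0)^{2j}}+2\,((j-1)!)^2\right)a(t)^{2j}. \tag{21}$$
For $j=2$ and $t_0=0$, this gives $|\dot a|\le\sqrt6\,a^2<a/160$, which is strictly stronger than the supposition. The strict inequality also holds at $t=0$, and $a$ cannot reach zero in finite time while it holds. By continuity, $a>0$ and $|\dot a|\le\sqrt6\,a^2$ for all $t$.

It follows that $\dot a/a\to0$. For each $j\ge2$, (21) therefore applies from some $t_0$ on and gives $|\dot a|\le C_ja^j$. Thus $a^{1-j}$ grows at most linearly. Since $j$ is arbitrary, $a(t)$ is not $O(t^{-\varepsilon})$ for any $\varepsilon>0$.

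*The four quantities.* We have $a(t)\le\frac12\int_t^\infty\|r\|\,d\tau$. So $\|r\|$ is not $O(t^{-1-\varepsilon})$, and neither is $\|\dot S\|\ge\|r\|/\sqrt2$.

Suppose that $\|X\|^2=O(t^{-1-\varepsilon})$ with $0<\varepsilon\le1$. By (14), $g(\bar\lambda)=\frac12\|X(\bar\lambda)\|^2\le\|X\|^2+4K$. Since $K=o(t^{-2})$, (11) gives $E=O(t^{-1-\varepsilon})$. Then $\frac t2K(t)\le E(t/2)$ yields $\|r\|=O(t^{-1-\varepsilon/2})$, a contradiction.

Finally, $f(X)-f^*=\mathcal L(X,0)-f^*\ge\frac12\|X\|^2$, which settles the objective error. $\Box$

**Remark 3.6.** The constant $W_0$ involves neither the Lipschitz constants of the gradients nor $s_n$, and it needs no regularity of the LFC boundaries. Theorem 3.5 concerns Algorithms A and B only. It does not limit accelerated methods with time-varying parameters.

## 4. Exponential convergence

The relevant condition is quadratic growth of the dual gap: for some $\gamma>0$,
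$$g(\lambda)\ge\tfrac\gamma2\,\delta(\lambda)^2\qquad\text{in a neighborhood of }\mathcal D^*. \tag{QG}$$
Put $U=K+\frac12\mathrm{dist}(S,\mathcal S^*)^2$, which is nonincreasing by Lemma 3.1. For Algorithm A, this is the Lyapunov function of YHL minimized over all equilibria. Call $\mathcal S^*$ *exponentially stable* if there are $c,\kappa,\eta>0$ such that
$$U(t)\le c\,e^{-\kappa t}U(0)\qquad\text{whenever }X(0)\in\Omega\text{ and }U(0)\le\eta .$$

**Theorem 4.1.** Let Assumptions 1–3 hold, and consider either algorithm.

(i) Suppose that (QG) holds. Let $\mu\in(0,1]$ be a strong convexity modulus of each $f_i$ near $x_i^*$. Then every trajectory, from any initial point, satisfies
$$\|S(t)-S(\infty)\|=O(e^{-\rho t/2}),\qquad\rho=\left(\frac{4n}\gamma+\frac{12}{\mu s^2}\right)^{-1}. \tag{22}$$

(ii) The set $\mathcal S^*$ is exponentially stable if and only if (QG) holds for some $\gamma>0$.

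**Proof.** Every trajectory eventually stays near $\mathcal S^*$ by Theorem 3.4. A trajectory with small $U(0)$ stays near $\mathcal S^*$ for all time. So Lemma 3.2, with a small fixed $R$, lets us impose Assumption 4.

(i) Once $\bar\lambda$ is in the neighborhood in (QG), (11) gives $\delta(\bar\lambda)^2\le2E/\gamma$. Apply (12) with the nearest multiplier and use (8):
$$E\le2\sqrt{nKE/\gamma}+6\theta K\le\tfrac12E+(2n/\gamma+6\theta)K .$$
That is,
$$\rho E\le K. \tag{23}$$
Hence $\dot E\le-\rho E$. Integrating $\|\dot S\|\le\sqrt{2E/\theta}$ over $[t,\infty)$ proves (22).

(ii) We first note that
$$\tfrac n2\delta(\bar\lambda)^2\le U,\qquad E\le CU,\qquad U\le C\left(E+\delta(\bar\lambda)^2\right). \tag{24}$$
The first inequality is immediate, and the second follows from (5) and (11). For the third, $LZ-(D-X^*)=X^*-X-v-w$ gives
$$\mathrm{dist}(S,\mathcal S^*)^2\le\|X-X^*\|^2+n\,\delta(\bar\lambda)^2+s^{-2}\|w\|^2+s^{-2}\|X^*-X-v-w\|^2,$$
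and then (11) and (13) apply.

Suppose that (QG) holds and $U(0)$ is small. Then (23) holds for all $t\ge0$, and $\delta(\bar\lambda)^2\le2E/\gamma$. Thus
$$U(t)\le CE(t)\le Ce^{-\rho t}E(0)\le Ce^{-\rho t}U(0).$$

Conversely, suppose that $\mathcal S^*$ is exponentially stable. Start from $S_\lambda$ with $\lambda$ near $\mathcal D^*$. By (5), (11), (20) and (24), $U(0)\le C\delta(\lambda)^2$. Hence there is a time $T$, independent of $\lambda$, with $\delta(\bar\lambda(T))\le\delta(\lambda)/2$. Since $K$ is nonincreasing, (8) and (20) give
$$\tfrac12\delta(\lambda)\le\|\bar\lambda(T)-\lambda\|\le T\sqrt{2K(0)/n}\le T\sqrt{2g(\lambda)/(n\mu)} .$$
This is (QG). $\Box$

The next result shows that slow convergence is exceptional.

**Theorem 4.2.** Under Assumptions 1–3, (QG) holds in each of the following cases. Both algorithms then converge exponentially from every initial point.

(a) The sets $\Omega_i$ are arbitrary, and $d$ lies outside a Lebesgue-null subset of $\mathbf R^m$ that depends only on the $f_i$ and $\Omega_i$.

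(b) Each $\Omega_i=\{x:\phi_{ij}(x)\le0,\ j=1,\dots,k_i\}$, where the $\phi_{ij}$ are convex with locally Lipschitz gradients, and some $\hat x_i$ satisfies $\phi_{ij}(\hat x_i)<0$ for all $j$.

(c) The set $I=\{i:x_i^*\in int(\Omega_i)\}$ is nonempty. In this case one may take $\gamma=\sum_{i\in I}1/M_i$, where $M_i$ is a Lipschitz constant of $\nabla f_i$ near $x_i^*$.

**Proof.** (a) Let $F(d)$ be the optimal value of (3). The function $F$ is convex. If Assumption 2 holds for some $d$, a multiplier provides an affine minorant of $F$, so $F$ is finite on the open convex set $\sum_i int(\Omega_i)$.

By Lemma 2.1(iii), at almost every $d$ in this set there are $\lambda^*=\nabla F(d)$ and $\gamma>0$ with
$$F(d+y)\le F(d)+\langle\lambda^*,y\rangle+\tfrac1{2\gamma}\|y\|^2\qquad\text{for small }y .$$
By definition,
$$g(\lambda)=\sup_y\{F(d)-F(d+y)+\langle\lambda,y\rangle\},$$
so $\mathcal D^*=\partial F(d)=\{\lambda^*\}$. The choice $y=\gamma(\lambda-\lambda^*)$ gives (QG).

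(b) By Lemma 3.2 we may impose Assumption 4. Because of the point $\hat x_i$, each normal cone of $\Omega_i$ is generated by the gradients of the active constraints. In particular, the sets $\mathcal P_i$ are polyhedra.

Let $\lambda$ be near $\mathcal D^*$, and let $y_i$ be the $i$th block of $X(\lambda)$. By (5), $y_i$ is near $x_i^*$, so every constraint active at $y_i$ is active at $x_i^*$. Optimality of $y_i$ gives
$$\lambda=\nabla f_i(y_i)+\sum_j\nu_j\nabla\phi_{ij}(y_i),\qquad\nu_j\ge0,$$
where the sum runs over the constraints active at $y_i$. By convexity,
$$\sum_j\nu_j\,|\phi_{ij}(\hat x_i)|\le\langle\lambda-\nabla f_i(y_i),\,y_i-\hat x_i\rangle,$$
so the $\nu_j$ are uniformly bounded.

The point $\nabla f_i(x_i^*)+\sum_j\nu_j\nabla\phi_{ij}(x_i^*)$ lies in $\mathcal P_i$. Hence $\mathrm{dist}(\lambda,\mathcal P_i)\le C\|y_i-x_i^*\|$. Lemma 2.1(ii), (4) and (5) now yield
$$\delta(\lambda)^2\le C\|X(\lambda)-X^*\|^2\le Cg(\lambda).$$

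(c) By (4), $\mathcal D^*=\{\lambda^*\}$ with $\lambda^*=\nabla f_i(x_i^*)$ for $i\in I$. For $\lambda$ near $\lambda^*$, take $y_i=x_i^*+(\lambda-\lambda^*)/M_i$ for $i\in I$, and $y_i=x_i^*$ otherwise. Then $Y\in\Omega$, and
$$g(\lambda)\ge\mathcal L(X^*,\lambda)-\mathcal L(Y,\lambda)\ge\sum_{i\in I}\frac{\|\lambda-\lambda^*\|^2}{2M_i}.\qquad\Box$$

The following example shows that the exponent in (22) is tight on every connected graph.

**Example 4.3.** Let $\Omega_i=\mathbf R^2$ and $f_i(x)=\frac12(\mu x_1^2+Mx_2^2)$, with $\mu\le1$ and $M\ge2$. Theorem 4.2(c) gives $\gamma=n/M$, so the guaranteed exponent is $\rho/2=1/(8M+24\theta)$.

The dynamics are linear. The network average of the second coordinate has characteristic polynomial $\zeta^2+M\zeta+1$, which has a root in $[-2/M,0)$. The $s_2$-mode of the first coordinate has characteristic polynomial
$$(\zeta+\mu)(\zeta^2+s_2\zeta+s_2^2)+\zeta .$$
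This is positive at $0$ and nonpositive at $-\mu s^2$, so it has a root in $[-1/\theta,0)$. The true exponent is therefore at most $\min\{2/M,1/\theta\}\le40\cdot\rho/2$.

**Remark 4.4.** Even without LFCs, (22) improves the estimate in Remark 4.4 of YHL, which deteriorates with $M^2+s_n^2$. Case (b) covers polyhedra, ellipsoids and their intersections, including the quadratic inverter constraints that motivated YHL. The null set in case (a) cannot be omitted, by Theorem 3.5.

The argument for (b) is in the spirit of Robinson's (1982) stability theory for nonlinear programs. For related genericity results in the semialgebraic setting, see Drusvyatskiy et al. (2016).

## 5. Economic dispatch and discrete-time implementation

In economic dispatch, $m=1$ and $\Omega_i=[\underline P_i,\overline P_i]$ with $\underline P_i<\overline P_i$. The total load satisfies $\sum_i\underline P_i<d<\sum_i\overline P_i$. Here the exponent can be bounded without knowing which capacity limits are active.

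**Corollary 5.1.** In this setting, let Assumptions 3 and 4 hold, and let each $f_i'$ be $M$-Lipschitz. Then (22) holds for both algorithms with
$$\rho=\left(4nM+\frac{12}{\mu s^2}\right)^{-1},$$
whatever the loads, the capacities and the initial point are.

**Proof.** Write $\mathcal D^*=[\lambda_-,\lambda_+]$. By (4), $\lambda_+$ is the right endpoint of some $\mathcal P_i$. For this $i$, we have $f_i'(x_i^*)=\lambda_+$ and $x_i^*<\overline P_i$.

For $\lambda$ slightly above $\lambda_+$, increase $x_i^*$ by $(\lambda-\lambda_+)/M$, as in Theorem 4.2(c). This gives $g(\lambda)\ge(\lambda-\lambda_+)^2/(2M)$. The left endpoint is symmetric, so (QG) holds with $\gamma=1/M$. $\Box$

In practice the dynamics are discretized. For general $m$ and general LFCs, consider the Euler scheme for Algorithm A,
$$S^{k+1}=S^k+h\,col(u,v,w)\big|_{S^k},\qquad X^0\in\Omega. \tag{25}$$
Each step takes one gradient, one projection and one exchange with neighbors.

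**Theorem 5.2.** Let Assumptions 1–4 hold, and let each $\nabla f_i$ be $M$-Lipschitz. There is $h_0>0$, depending only on $\mu,M,s_2,s_n$, such that the following holds for $0<h\le h_0$. The iterates of (25) satisfy $X^k\in\Omega$ and converge to an equilibrium. The four quantities in (17), evaluated at $S^k$, are $o(1/k)$. Under (QG), the convergence is geometric.

**Proof.** Take $h\le1/8$. Then $X^{k+1}$ is a convex combination of points of $\Omega$. A superscript $+$ denotes the value at the next iterate. Put
$$\xi=u^+-u,\qquad H=\|u\|^2+\|v_\perp\|^2+\|w\|^2\le2K .$$
Constants in $O(\cdot)$ depend only on $\mu,M,s_2,s_n$.

The quantity $G=\sigma+\frac12\|u\|^2$ is the maximum over $Y\in\Omega$ of the 1-strongly concave function $\langle p,Y-X\rangle-\frac12\|Y-X\|^2$. It is attained at $X+u$. Comparing with $Y=X^++u^+$ gives
$$G\ge\langle p,u^+\rangle-\tfrac12\|u^+\|^2+h\sigma+\tfrac12\|\xi\|^2 .$$
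Since $G^+=\langle p^+,u^+\rangle-\frac12\|u^+\|^2$, it follows that
$$G^+-G\le h\langle v,u+\xi\rangle-h\mu\|u\|^2-h\sigma+hM\|u\|\|\xi\|-\tfrac12\|\xi\|^2 .$$
Also, $v^+-v=-h(u+Lv+Lw)$ and $w^+-w=hLv$ are both $O(h\sqrt H)$.

Define $K_h=K-h\langle u,v\rangle$. We have
$$\langle u^+,v^+\rangle-\langle u,v\rangle=\langle\xi,v\rangle+\langle u+\xi,v^+-v\rangle,$$
so the term $h\langle v,\xi\rangle$ cancels in $K_h^+-K_h$. The remaining terms in $\xi$ are $O(h\sqrt H\|\xi\|)-\frac12\|\xi\|^2\le O(h^2H)$. Therefore
$$K_h^+-K_h\le-h\left(\mu\|u\|^2+\sigma+\langle v,Lv\rangle\right)+O(h^2H).$$
The increments of $-\mathcal L(X,\bar\lambda)$ and $B$ equal $h$ times the right sides of (15) and (16), with errors $O(h^2K)$ and $O(h^2H)$ respectively.

Now set
$$\tilde K=K_h+\frac B{2\theta},\qquad\tilde E=E-4\theta h\langle u,v\rangle,\qquad\tilde W=\frac n2\|\bar\lambda-\lambda^*\|^2+14\theta\tilde E .$$
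Then $K/4\le\tilde K\le3K$ and $E/2\le\tilde E\le3E/2$. The right side of (16), divided by $2\theta$, is at most
$$\tfrac s2\|v_\perp\|^2+\tfrac\mu4\|u\|^2-\tfrac1{4\theta}\|w\|^2 .$$
Hence $\tilde K^+-\tilde K\le-hH/(4\theta)+O(h^2H)$. The computation in Lemma 3.3 gives $\tilde E^+-\tilde E\le-hK+O(h^2K)$. By (12), the first term of $\tilde W$ increases by at most $h(6\theta K-E)+h^2K$. For small $h$, we conclude that
$$\tilde W^+\le\tilde W-hE,\qquad\tilde E^+\le\tilde E-\tfrac h2K,\qquad\tilde K^+\le\tilde K .$$

Thus $\tilde E_k$ is nonincreasing and summable, so it is $o(1/k)$. Next,
$$k\tilde K_{2k}\le\sum_{j\ge k}\tilde K_j\le6\tilde E_k/h,$$
so $K_k=o(1/k^2)$. The four rates and the convergence of $S^k$ follow as in Theorem 3.4.

Under (QG), (23) eventually gives $\tilde E^+\le(1-h\rho/3)\tilde E$. The steps $\|S^{k+1}-S^k\|\le h\sqrt{2K_k}$ then decay geometrically. $\Box$

## 6. Conclusions

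Both initialization-free algorithms of YHL have been shown to converge at the rate $o(1/t)$ under arbitrary closed convex LFCs, and this exponent is optimal. They are exponentially stable exactly when the dual gap grows quadratically. That condition holds for almost every total resource, and always for LFCs given by smooth convex inequalities. The exponent is governed by two time scales: $n/\gamma$ from the centralized dual problem, and $1/(\mu s^2)$ from the network.

The analysis uses the symmetry of the Laplacian and the local strong convexity of every cost. Sharp rates for directed or switching graphs, and for merely convex costs, are not addressed here.
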